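\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dtop}{d_2^{\mathrm{top}}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ind}{ind}

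\title[Stabilization distance and homotopy equivalent exteriors]{Stabilization distance between slice discs with homotopy equivalent exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40, 57K45, 57K10}
\keywords{slice discs, stabilization distance, spin bordism, bridge number}

\begin{document}

\begin{abstract}
Miller and Powell found pairs of slice discs with generalized stabilization distance at least $m$ that determine the same kernel in the Alexander module of their boundary. We show that the connected sum of $m$ stevedore knots bounds arbitrarily many slice discs whose exteriors are homotopy equivalent relative to the knot exterior, and whose pairwise distance is exactly $m$ in both the smooth and the locally flat category.

Our lower bound uses the spin bordism of finite covers, and applies to every slice knot with nontrivial Alexander polynomial. In particular, every such knot has infinitely many slice discs modulo local knotting.

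We also prove that any two slice discs for a knot of bridge number $b$ have distance at most $b-1$. Our examples attain this bound for every $b$. These results answer two questions of Meier and Miller.
\end{abstract}

\maketitle

\section{Introduction}

Any two slice discs for a knot $J\subset S^3$ can be made isotopic in $D^4$ by adding 1-handles to both~\cite{BS}. Miller and Powell~\cite{MP} defined the \emph{generalized stabilization distance} $d_2(D,D')$ to be the least number of 1-handles that must be added to each disc, where connected sums with 2-knots are free and isotopies fix the boundary. If the 1-handles and 2-knots need only be locally flat, and the isotopy need only be topological, we obtain a distance $\dtop\leq d_2$. See Section~\ref{section:distances} for the definitions.

For every $m$, Miller and Powell gave a pair of slice discs at distance exactly $m$, by comparing the kernels of the maps induced on Alexander modules~\cite[Theorem~B]{MP}. (Miyazaki~\cite{Miy} had used Alexander modules in a similar way for 2-knots.) Using metabelian twisted homology, they then gave a pair for which these kernels agree and the distance is nonetheless at least $m$~\cite[Theorem~C]{MP}. For the second pair their upper bound is $4m$.

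Both arguments detect a difference between the maps $\pi_1(X_J)\to\pi_1(X_D)$ and $\pi_1(X_J)\to\pi_1(X_{D'})$, where $X$ denotes the exterior. Our first result shows that every distance occurs even when the inclusions $X_J\to X_D$ and $X_J\to X_{D'}$ have the same homotopy type.

\begin{theoremalph}\label{thm:A}
Let $m\geq1$ and $r\geq 2$, and let $J=\#^m 6_1$. There are smooth slice discs $D_1,\dots,D_r$ for $J$ such that for all $i\neq j$:
\begin{enumerate}
\item there is a homotopy equivalence $X_{D_i}\to X_{D_j}$ that restricts to the identity on $X_J$;
\item $\dtop(D_i,D_j)=d_2(D_i,D_j)=m$.
\end{enumerate}
\end{theoremalph}

By (1), the discs determine the same kernel in $\pi_1(X_J)$, and the same kernels in the twisted homology of $X_J$ for all corresponding coefficient systems.

In the smooth category, Floer homology gives further lower bounds~\cite{JZ,DMS}, and Guth~\cite{Guth} used these to find topologically isotopic slice discs at arbitrarily large smooth distance. His discs even have homeomorphic exteriors, but they have $\dtop=0$. The lower bound in Theorem~\ref{thm:A} holds in the locally flat category. Meier and Miller~\cite[Section~1.1]{MM} asked whether two slice discs with the same kernel in $\pi_1(X_J)$ can have $\dtop>0$, and Theorem~\ref{thm:A} shows that they can.

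The lower bound has little to do with the knot $6_1$. We obtain it from the following theorem, which applies to an arbitrary slice disc.

\begin{theoremalph}\label{thm:B}
Let $\Delta$ be a smooth slice disc for a knot $J$, and let $m$ be the minimal number of generators of the $\Q[t^{\pm1}]$-module
\[\Imm\big(H_1(X_J;\Q[t^{\pm1}])\to H_1(X_\Delta;\Q[t^{\pm1}])\big).\]
There is an integer $N\geq 1$ and there are smooth slice discs $D_{a,q}$ for $J$, indexed by integers $0\leq a\leq q$, with the following properties.
\begin{enumerate}
\item The maps $\pi_1(X_J)\to\pi_1(X_{D_{a,q}})$ and $\pi_1(X_J)\to\pi_1(X_\Delta)$ have the same kernel.
\item For fixed $q$, any two of the exteriors $X_{D_{a,q}}$ are related by a homotopy equivalence that restricts to the identity on $X_J$.
\item If $|a-a'|\geq N$ then $\dtop(D_{a,q},D_{a',q'})\geq m$.
\end{enumerate}
\end{theoremalph}

Let $n_s(J)$ be the number of slice discs for $J$ up to isotopy rel.\ boundary and connected sum with 2-knots. Miller and Powell asked for its value on a nontrivial knot~\cite[Problem~1.1]{MP}. Meier and Miller~\cite{MM} showed that it is infinite for several families of knots, including $K\#-K$ for $K$ nontrivial, and conjectured that it is finite for $6_1$ and for $\#^k9_{46}$.

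The kernel of the map in Theorem~\ref{thm:B} is its own orthogonal complement for the nonsingular Blanchfield form~\cite[Theorem~4.4]{COT}. Hence $m\geq1$ whenever $J$ has nontrivial Alexander polynomial. The discs $D_{jN,jN}$ for $j\geq0$ then give the following corollary, which disproves the conjecture.

\begin{cor}
If $J$ is a slice knot with nontrivial Alexander polynomial, then $n_s(J)=\infty$.
\end{cor}

To prove Theorem~\ref{thm:B} we remove neighbourhoods of circles from $X_\Delta$ and insert copies of the exterior of a twist spun knot. This is a version of the satellite construction of~\cite[Section~7.1]{MP}, with the unknot as companion. Each copy can be glued in two ways, which differ by a Gluck twist. The choice does not affect the homotopy type, but it does affect the spin bordism classes carried by finite covers. The use of covers to detect Gluck twists goes back to Gordon~\cite{Gor} and Plotnick~\cite{Plo}. The relevant part of spin bordism was studied by Teichner~\cite{Tei}, and was recently applied to branched covers of 2-knots by Jab{\l}onowski~\cite{Jab}. Our task is to make this obstruction survive both 1-handles and arbitrary local knots, which carry bordism classes of the same kind. We do so by comparing four covers, chosen so that the contributions of the local knots cancel.

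It is natural to try to improve Theorem~\ref{thm:A} further by using a single knot for all $m$, and Meier and Miller~\cite[Section~1.1]{MM} asked whether $d_2$ can be unbounded on the slice discs of one knot. Our last result shows that it cannot.

\begin{theoremalph}\label{thm:C}
Let $J$ be a knot of bridge number $b$. Any two smooth slice discs $D$ and $D'$ for $J$ satisfy $d_2(D,D')\leq b-1$. Any two locally flat slice discs satisfy $\dtop(D,D')\leq b-1$.
\end{theoremalph}

The knot $\#^m6_1$ has bridge number $m+1$. So Theorem~\ref{thm:C} is sharp for every $b$, and the discs of Theorem~\ref{thm:A} are as far apart as slice discs for that knot can be. Juh\'asz and Zemke~\cite[Section~2]{JZ} give upper bounds for their own stabilization distance, but that distance is at most $d_2$, so these do not bound $d_2$. Our proof uses the standard ribbon disc for $J\#-J$ with $b-1$ bands and trades bands for 1-handles, in the spirit of Juh\'asz, Miller and Zemke~\cite{JMZ}.

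The homotopy equivalences that we construct are the identity on the whole boundary of the disc exterior apart from one 3-ball. We do not know whether this last ball can be included.

\begin{prob}
Can two slice discs whose exteriors are homotopy equivalent relative to their entire boundary have arbitrarily large $\dtop$?
\end{prob}

We also note that the discs of~\cite{MP} are ribbon, whereas our construction does not preserve that property. By contrast with Theorem~\ref{thm:A}, homotopy ribbon discs with group $\Z$ or $BS(1,2)$ are determined up to topological isotopy by their Alexander module kernels~\cite{CP}.

\subsection*{Organization of the paper}
Section~\ref{section:distances} contains the definitions, and Section~\ref{section:upper} proves Theorem~\ref{thm:C}. In Section~\ref{section:weighted} we introduce our invariant of open spin 4-manifolds and prove a cancellation lemma for it. Section~\ref{section:covers} describes how the invariant changes when a surface is stabilized, and Section~\ref{section:twist} evaluates it on twist spun knots. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{section:discs}.

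\subsection*{Conventions}
Manifolds and knots are oriented. Surfaces in $D^4$ are compact, connected and properly embedded. We write $\Z_n$ for $\Z/n\Z$, $\Lambda$ for $\Z[t^{\pm1}]$, and $-J$ for the reversed mirror image of $J$. The Alexander module of a knot or surface $F$ is $\A(F)=H_1(X_F;\Lambda)$. Logarithms are to base~$2$.

\section{Stabilization distances}\label{section:distances}

Let $F\subset D^4$ be a smooth or locally flat surface with boundary $J$. A \emph{1-handle} for $F$ is a copy $h$ of $D^1\times D^2$ in $\Int D^4$ with $h\cap F=\partial D^1\times D^2$, such that $F$ and $h$ are standard in a 4-ball neighbourhood of $h$. Adding $h$ to $F$ produces the surface
\[F'=\big(F\ssm(\partial D^1\times D^2)\big)\cup(D^1\times S^1),\]
and we require that the orientation of $F$ extends over $F'$.

To \emph{add a local knot}, choose a 4-ball $B\subset\Int D^4$ such that $(B,B\cap F)$ is the standard ball pair, and replace $B\cap F$ by any disc $S\subset B$ with the same boundary. This is the same as taking a connected sum with a 2-knot, and we denote the result by $F\#S$.

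\begin{defn}[{\cite[Section~2]{MP}}]
An \emph{$n$-stabilization} of $F$ is a surface obtained from $F$ by adding $n$ 1-handles and any finite number of local knots, in any order. For smooth slice discs $D$ and $D'$ for $J$, the distance $d_2(D,D')$ is the least $n$ for which $D$ and $D'$ have smooth $n$-stabilizations that are smoothly ambiently isotopic rel.\ boundary. We define $\dtop(D,D')$ in the same way, with locally flat stabilizations and topological ambient isotopies.
\end{defn}

We shall use two consequences of the Seifert--van Kampen theorem, which hold in both categories; compare~\cite[Construction~3.1 and Proposition~6.1]{MP}.
\begin{enumerate}
\item[(H)] The inclusion of $D^4\ssm(F\cup h)$ into $D^4\ssm F$ induces an isomorphism on fundamental groups. Its inclusion into $D^4\ssm F'$ induces a surjection, whose kernel is normally generated by a single null-homologous element.
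\item[(L)] We have $\pi_1(D^4\ssm(F\#S))\cong\pi_1(D^4\ssm F)*_{\Z}\pi_1(B\ssm S)$, amalgamated along meridians.
\end{enumerate}
Locally flat surfaces have normal bundles~\cite[Section~9.3]{FQ}. Thus in either category $\Int D^4\ssm F$ and $\Int B\ssm S$ are interiors of compact manifolds.

\section{An upper bound from the bridge number}\label{section:upper}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The argument is the same in both categories. After an isotopy rel.\ boundary, we may assume that every disc under discussion is a product in a fixed collar of $S^3$.

Put $n=b-1$. We compose tangles in $D^2\times I$ by stacking them, reading from top to bottom. Let $c$ be the planar tangle consisting of one vertical strand next to $n$ unnested cups, so that $c$ has $2n+1$ endpoints at the top and one at the bottom. Let $\bar c$ be its reflection in a horizontal plane.

Put $J$ in bridge position, and delete a small ball about one of the points where $J$ meets the bridge sphere. What remains of the two trivial tangles is a copy of $\bar c$ and a copy of $c$. Hence $J$ is the closure of $\bar c\beta c$ for some braid $\beta$ on $2n+1$ strands. By reflection, $-J$ is the closure of $\bar c\beta^{-1}c$, and so $J\#-J\#J$ is the closure of
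\[\bar c\,\beta\,(c\,\bar c)\,\beta^{-1}\,(c\,\bar c)\,\beta\,c.\]
In each bracket, join every cup to the cap below it by a planar band. These bands respect the orientation, since each cap is the reversed mirror image of the cup above it. Surgery along them turns the bracket into the trivial braid. Write $\mathcal B_1$ for the $n$ bands in the first bracket and $\mathcal B_2$ for those in the second. Surgery along all $2n$ bands gives the closure $J'$ of $\bar c\beta\beta^{-1}\beta c$.

Fix a slice disc $D_0$ for $-J$. Given slice discs $D_1$ and $D_2$ for $J$, add a collar to $D^4$ and attach the bands $\mathcal B_1\cup\mathcal B_2$ to $D_1\natural D_0\natural D_2$ in this collar. We obtain a surface $F(D_1,D_2)\subset D^4$ of genus $n$ with boundary $J'$.

\begin{claim}
For $i=1,2$ there is an orientation preserving diffeomorphism $\varphi_i$ of $D^4$, independent of $D_1$ and $D_2$, such that $\varphi_i(J)=J'$ and $F(D_1,D_2)$ is isotopic rel.\ boundary to an $n$-stabilization of $\varphi_i(D_i)$.
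\end{claim}

By symmetry it is enough to treat $i=1$. We describe surfaces by movies in the added collar, starting from $D_1\natural D_0\natural D_2$. First attach $\mathcal B_2$, and then straighten the braid $\beta^{-1}\beta$ by an isotopy supported away from $\mathcal B_1$ and the first summand. We arrive at the closure of $(\bar c\beta c)(\bar c c)$. This link consists of $J$ and $n$ circles $O_1,\dots,O_n$, which bound disjoint planar discs. Capping off the circles with these discs yields a slice disc $D^*$ for $J$.

None of these steps involves the first summand, so $D^*=D_1\natural P$, where $P$ is a slice disc for the unknot. Such a disc is the standard one with a local knot added. Therefore, under a fixed identification $D^4\natural D^4\cong D^4$, the disc $D^*$ is obtained from $D_1$ by adding a local knot.

Now consider a short time interval just before the circles are capped off. The product of this interval with a band of $\mathcal B_1$ is a 1-handle for $D^*$. After we add these $n$ 1-handles, the movie reads:
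\[\text{attach }\mathcal B_2,\quad\text{straighten},\quad\text{attach }\mathcal B_1,\quad\text{undo }\mathcal B_1,\quad\text{cap off the }O_j.\]
The $j$th band of $\mathcal B_1$ joins the $j$th cup of the first summand to $O_j$. Its union with the disc bounded by $O_j$ is a planar disc, which meets the knot present after the third step in one arc of its boundary. So the saddles and caps of the last two steps cancel in pairs, leaving the trace of the isotopy that pushes these arcs across these discs. Moreover the second and third steps commute.

The stabilized surface is therefore isotopic rel.\ boundary to $F(D_1,D_2)$, extended by the trace of an isotopy of $S^3$ that carries $J'$ to $J$. This isotopy does not depend on $D_1$ or $D_2$. Extending by its trace amounts to applying a diffeomorphism of $D^4$, and we let $\varphi_1$ be the inverse of that diffeomorphism. This proves the claim.

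Finally, take $D_1=D$ and $D_2=\varphi_2^{-1}\varphi_1(D')$. Then $\varphi_1^{-1}(F(D_1,D_2))$ is isotopic rel.\ boundary to an $n$-stabilization of $D$ and to an $n$-stabilization of $D'$.
\end{proof}

\section{Weighted groups and spin bordism}\label{section:weighted}

For the rest of the paper, let
\[A=(\Z_4)^3\qquad\text{and}\qquad\Omega=\Omega_4^{\Spin}(BA,\mathrm{pt}).\]

\subsection{Weighted groups}

\begin{defn}
A \emph{weighted group} is a finite abelian group $W$ with a function $\theta\colon W\to\Omega$ such that $\theta(0)=0$. We do not assume that $\theta$ is a homomorphism. A \emph{morphism} $W\to W'$ is a homomorphism $f$ with $\theta'\circ f=\theta$. The sum $W\oplus W'$ carries the function $(x,x')\mapsto\theta(x)+\theta'(x')$, and $jW$ denotes the sum of $j$ copies of $W$.
\end{defn}

Call a subgroup $H\leq W$ \emph{null} if $\theta$ vanishes on $H$, and define
\[\ind(W)=\min\{\log[W:H]\mid H\text{ is null}\}.\]
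For $C\geq0$ we write $W\sim_C W'$ if
\[|\ind(W\oplus Q)-\ind(W'\oplus Q)|\leq C\quad\text{for every weighted group }Q.\]

\begin{lem}\leavevmode\label{lem:basic}
\begin{enumerate}
\item If $W\sim_CW'$ and $W'\sim_{C'}W''$, then $W\sim_{C+C'}W''$. If $W_1\sim_CW_1'$ and $W_2\sim_{C'}W_2'$, then $W_1\oplus W_2\sim_{C+C'}W_1'\oplus W_2'$.
\item If there is a morphism $W\to W'$ whose cokernel has order at most $2^C$, then $\ind(W)\leq\ind(W')$ and $W\sim_CW'$.
\item We have $W\sim_{\log|W|}0$. If $\theta$ vanishes identically then $W\sim_00$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the triangle inequality. For (2), let $f$ be the morphism. The preimage of a null subgroup is null, and its index is no larger. The image of a null subgroup is null, and its index is larger by a factor of at most $2^C$. So $\ind(W)\leq\ind(W')\leq\ind(W)+C$, and the same reasoning applies to $f\oplus\mathrm{Id}_Q$. For (3), apply (2) to $0\to W$ and to $W\to0$ respectively.
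\end{proof}

The next lemma will let us cancel the contribution of local knots. It is important that the bound does not depend on $Q$.

\begin{lem}\label{lem:cancel}
Let $T$ be a weighted group on which $\theta$ is not a homomorphism. There is a constant $\gamma>0$ such that, for every weighted group $Q$ and every integer $j\geq 0$,
\[jT\oplus Q\sim_CQ\quad\Longrightarrow\quad j\gamma\leq C.\]
\end{lem}

\begin{proof}
Choose $x,y\in T$ and a character $\psi\colon\Omega\to S^1$ that is nontrivial on $\theta(x+y)-\theta(x)-\theta(y)$. The function $g=\psi\circ\theta$ has modulus one, satisfies $g(0)=1$, and is not a character of $T$. So it is not a scalar multiple of a character. Expand $g=\sum_\xi\widehat g(\xi)\,\xi$ in the characters of $T$. Since $\sum_\xi|\widehat g(\xi)|^2=1$, there is a $\gamma>0$ such that $|\widehat g(\xi)|\leq2^{-\gamma}$ for all $\xi$.

Let $H$ be a null subgroup of $\ell T$, and let $H^\perp$ be the group of characters of $\ell T$ that are trivial on $H$. Averaging over $H$ gives
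\[1=\frac1{|H|}\sum_{(x_1,\dots,x_\ell)\in H}\ \prod_{i=1}^\ell g(x_i)=\sum_{(\xi_1,\dots,\xi_\ell)\in H^\perp}\ \prod_{i=1}^\ell\widehat g(\xi_i)\leq[\ell T:H]\,2^{-\ell\gamma}.\]
Hence $\ind(\ell T)\geq\ell\gamma$ for every $\ell$.

Now suppose that $jT\oplus Q\sim_CQ$. Adding $(i-1)jT$ to both sides shows that $\ind(ijT\oplus Q)\leq\ind((i-1)jT\oplus Q)+C$ for every $i\geq1$. By induction and Lemma~\ref{lem:basic}(2),
\[ij\gamma\leq\ind(ijT)\leq\ind(ijT\oplus Q)\leq\ind(Q)+iC.\]
Divide by $i$ and let $i\to\infty$.
\end{proof}

\subsection{The weighted group of an open spin 4-manifold}

Let $U$ be a smooth spin 4-manifold without boundary, possibly disconnected, whose compactly supported cohomology $H^1_c(U;A)$ is finite. An element of this group is a compactly supported homotopy class of maps $f\colon U\to BA$ that send the complement of a compact set to the basepoint. Choose a compact codimension zero submanifold $U_0\subset U$ whose interior contains the support of $f$, and put
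\[\theta(f)=\big[f\colon(U_0,\partial U_0)\to(BA,\mathrm{pt})\big]\in\Omega.\]
This class is unchanged if we enlarge $U_0$ or change $f$ by a compactly supported homotopy. We obtain a weighted group
\[W(U)=\big(H^1_c(U;A),\theta\big),\]
and $W(U\sqcup U')=W(U)\oplus W(U')$. Every manifold to which we apply $W$ will be the interior of a compact topological manifold, so the finiteness condition will always hold.

\begin{lem}\label{lem:cut}
Let $Z\subset U$ be a closed subset with $|H^1_c(Z;A)|\leq2^C$. Then $W(U\ssm Z)\sim_CW(U)$.
\end{lem}

\begin{proof}
The first map in the exact sequence
\[H^1_c(U\ssm Z;A)\to H^1_c(U;A)\to H^1_c(Z;A)\]
extends a map to $BA$ by the constant map. So it preserves $\theta$, and Lemma~\ref{lem:basic}(2) applies.
\end{proof}

\section{Metabelian covers and handle additions}\label{section:covers}

Fix a knot $J$, with a basepoint in $X_J$ and a meridian $\mu\in\pi_1(X_J)$. Given an odd prime $p$ and an integer $k\geq1$, put
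\[R=\Z_p[t]/\langle t^k-1\rangle\qquad\text{and}\qquad G=R\rtimes\Z_k,\]
where the generator of $\Z_k$ acts by $t$. Every ideal of $R$ is principal.

Let $F\subset D^4$ be a surface with boundary $J$, and let $\varepsilon\colon\pi_1(D^4\ssm F)\to\Z$ be the abelianization. A \emph{colouring} of $F$ is a homomorphism $\alpha\colon\pi_1(D^4\ssm F)\to G$ of the form
\[\alpha(g)=(\chi(g),[\varepsilon(g)]),\qquad\text{with }\chi(\mu)=0.\]
The condition that $\alpha$ be a homomorphism is $\chi(gg')=\chi(g)+t^{\varepsilon(g)}\chi(g')$, which is $R$-linear in $\chi$. So the colourings form a finite $R$-module $V(F)$. Restricting $\chi$ to the commutator subgroup identifies $V(F)$ with $\Hom_\Lambda(\A(F),R)$. In the same way we define $V(J)$, and $V(S)$ for a local knot $S$. There is a linear restriction map $V(F)\to V(J)$.

\begin{lem}\label{lem:prime}
Let $\Delta$ and $m$ be as in Theorem~\ref{thm:B}, with $m\geq1$. We can choose $p$ and $k$ so that the image of $V(\Delta)\to V(J)$ cannot be generated over $R$ by fewer than $m$ elements.
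\end{lem}

\begin{proof}
The module $\A(\Delta)$ is finitely generated, and $t-1$ acts surjectively on it. Hence $\A(\Delta)\otimes\mathbb F$ is finite dimensional for every field $\mathbb F$.

Let $I\subset\A(\Delta)$ be the image of $\A(J)$. Then $I\otimes\Q$ maps onto $(\Q[t^{\pm1}]/\langle g\rangle)^m$ for some primitive irreducible polynomial $g\in\Z[t]$ of positive degree with $g(0)\neq0$. Clearing denominators gives a map $I\to(\Lambda/\langle g\rangle)^m$ whose cokernel is $\Z$-torsion.

Since $\Lambda$ is Noetherian, the $\Z$-torsion of a finitely generated $\Lambda$-module has finite exponent. Choose an odd prime $p$ that divides neither the exponent of the above cokernel, nor the exponent of the $\Z$-torsion of $\A(\Delta)/I$, nor the leading or constant coefficient of $g$. Then $I/pI$ embeds in $\A(\Delta)/p\A(\Delta)$. It also maps onto $(\Z_p[t^{\pm1}]/\langle g\rangle)^m$, and $g$ is not a unit mod $p$, so $I/pI$ needs at least $m$ generators.

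Choose $k$ so that $t^k$ acts trivially on the finite module $\A(\Delta)/p\A(\Delta)$. The ring $R$ is self-injective, so every homomorphism $I/pI\to R$ extends over $\A(\Delta)/p\A(\Delta)$. The image of $V(\Delta)\to V(J)$ is therefore isomorphic to $\Hom_R(I/pI,R)$. This is isomorphic to $I/pI$, as one sees by decomposing $I/pI$ into cyclic modules.
\end{proof}

For $\alpha\in V(F)$, let $U$ be the $|G|$-sheeted cover of $\Int D^4\ssm F$ determined by $\alpha$. It is disconnected when $\alpha$ is not onto. Even if $F$ is only locally flat, its complement is an open subset of $D^4$, so $U$ inherits a smooth structure and a spin structure. Define
\[W(F,\alpha)=W(U).\]
For a local knot $S\subset B$ and $\beta\in V(S)$, define $W(S,\beta)$ in the same way, using $\Int B\ssm S$.

\begin{lem}\label{lem:isotopy}
A topological ambient isotopy rel.\ boundary from $F_0$ to $F_1$ induces an isomorphism $V(F_0)\to V(F_1)$ that commutes with restriction to $V(J)$. If it sends $\alpha_0$ to $\alpha_1$, then $W(F_0,\alpha_0)\cong W(F_1,\alpha_1)$ as weighted groups.
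\end{lem}

\begin{proof}
The final homeomorphism of the isotopy induces the isomorphisms of modules and of groups. We need only check that $\theta$ is preserved. The complement of the trace of $F_0$ is open in $\Int D^4\times I$, and so is a smooth spin 5-manifold. It is homeomorphic to $(\Int D^4\ssm F_0)\times I$. Using this product structure, we extend the cover, and any compactly supported map from the cover to $BA$, from one end to the other. A compact smooth neighbourhood of the support of the extended map provides the required bordism in $(BA,\mathrm{pt})$.
\end{proof}

\begin{prop}\label{prop:stab}
Let $F$ be a locally flat $n$-stabilization of a slice disc $D$ for $J$. There are a linear map $\rho\colon V(F)\to V(D)$ commuting with restriction to $V(J)$, a submodule $M\subset V(F)$, and weighted groups $L(\alpha)$ for $\alpha\in V(F)$, such that:
\begin{enumerate}
\item the $R$-module $V(D)/\rho(M)$ can be generated by $n$ elements;
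\item $L(\alpha+u)=L(\alpha)$ for all $u\in M$;
\item $W(F,\alpha)\sim_{6n|G|}W(D,\rho(\alpha))\oplus L(\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $F=D$, take $\rho=\mathrm{Id}$, $M=V(D)$ and $L=0$. We assume that $\rho$, $M$ and $L$ have been found for $F$, and construct them for a surface $F'$ obtained from $F$ by one further move.

\emph{Adding a 1-handle $h$.} By (H), the module $V(F')$ is the kernel of a linear map $V(F)\to R$. Let $\rho'$ and $L'$ be the restrictions of $\rho$ and $L$, and let $M'=M\cap V(F')$. Then (2) is clear. The quotient $M/M'$ is isomorphic to an ideal of $R$ and so is cyclic. Hence $\rho(M)/\rho(M')$ is cyclic, and (1) holds with $n+1$ in place of $n$.

For $\alpha\in V(F')$, the covers of the complements of $F$ and $F'$ agree over the complement of $F\cup h=F'\cup h$. Call this common part $U$. The first cover is the union of $U$ and a closed set consisting of $|G|$ copies of $h\ssm F=\Int D^1\times D^2$. The second is the union of $U$ and a closed set consisting of $|G|$ copies of $h\ssm F'=D^1\times\Int D^2$. The groups $H^1_c(-;A)$ of these two closed sets are $A^{|G|}$ and $0$. As $|A|=2^6$, Lemma~\ref{lem:cut} gives
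\[W(F',\alpha)\sim_0W(U)\sim_{6|G|}W(F,\alpha),\]
and (3) follows.

\emph{Adding a local knot $S\subset B$.} Since $F$ is connected, we can choose a base path so that the amalgamation in (L) is along $\mu$. Then $V(F')=V(F)\oplus V(S)$. Put
\[\rho'(\alpha,\beta)=\rho(\alpha),\qquad M'=M\oplus0,\qquad L'(\alpha,\beta)=L(\alpha)\oplus W(S,\beta).\]
Conditions (1) and (2) are immediate. Let $U$ be the part of the cover that lies outside $B$, which is the same for $F$ and $F'$. Each component of the preimage of $\partial B\ssm F$ is a copy of $S^1\times\R^2$, which has $H^1_c=0$. By Lemma~\ref{lem:cut},
\[W(F',(\alpha,\beta))\sim_0W(U)\oplus W(S,\beta).\]
Finite covers of $\Int B\ssm F\cong S^1\times\R^3$ also have $H^1_c=0$, so the same argument gives $W(F,\alpha)\sim_0W(U)$. Thus (3) holds, with $n$ unchanged.
\end{proof}

\section{Spin structures on twist spun knot exteriors}\label{section:twist}

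In this section we find, for each odd prime $p$, a 2-knot exterior whose two spin structures are distinguished by the weighted group of the $p$-fold cyclic cover.

Let $x_1,x_2,x_3\in H^1(BA;\Z_2)$ be the mod 2 reductions of the three projections $A\to\Z_4$, and let $\omega=x_1x_2x_3$. For a closed 3-manifold $Y$ and a class $f\in H^1(Y;A)=[Y,BA]$, write $\omega(Y,f)=\langle f^*\omega,[Y]\rangle\in\Z_2$. Let $S^1_{\mathrm{nb}}$ denote the circle with its nonbounding spin structure. The first lemma is an instance of the known description of the $d_2$ differentials in spin bordism~\cite{Tei}, and we give a direct proof.

\begin{lem}\label{lem:wu}
Let $Y$ be a closed spin 3-manifold, possibly disconnected, and let $f\colon Y\to BA$. If the composition $Y\times S^1_{\mathrm{nb}}\to Y\xrightarrow{f}BA$ represents zero in $\Omega$, then $\omega(Y,f)=0$.
\end{lem}

\begin{proof}
We have $\Omega_4^{\Spin}(BA)=\Omega_4^{\Spin}\oplus\Omega$, and $Y\times S^1_{\mathrm{nb}}$ vanishes in the first summand because $\Omega_3^{\Spin}=0$. So it bounds a compact spin 5-manifold over $BA$. Glue on $Y\times D^2$ to obtain a closed oriented 5-manifold $Z$ with a map $g\colon Z\to BA$.

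The spin structure on the complement of $Y\times\{0\}$ does not extend across any component of $Y\times\{0\}$. Hence $w_2(Z)$ is Poincar\'e dual to $[Y\times\{0\}]$, and the Wu formula gives
\[\omega(Y,f)=\langle w_2(Z)\cup g^*\omega,[Z]\rangle=\langle g^*\mathrm{Sq}^2\omega,[Z]\rangle.\]
Each $x_i$ lifts to $\Z_4$, so $x_i^2=\mathrm{Sq}^1x_i=0$. By the Cartan formula, $\mathrm{Sq}^2\omega=0$.
\end{proof}

Write $\Sigma_p(K)$ for the $p$-fold cyclic branched cover of a knot $K\subset S^3$.

\begin{lem}\label{lem:triple}
For every odd prime $p$ there are a knot $K$ and a class $f\in H^1(\Sigma_p(K);A)$ such that $\omega(\Sigma_p(K),f)=1$.
\end{lem}

\begin{proof}
Choose $d\in\Z$ with $p+4d=\pm1$, and let
\[\lambda(t)=4d+\sum_{|j|\leq(p-1)/2}t^j.\]
This polynomial is symmetric and $\lambda(1)=\pm1$, so some knot has Alexander module $\Lambda/\langle\lambda\rangle$~\cite[Section~7.C]{Rol}. Let $K'$ be the connected sum of three copies of this knot, and let $e_1,e_2,e_3$ generate the three summands of $\A(K')$. Then
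\[H_1(\Sigma_p(K'))\cong\big(\Lambda/\langle\lambda,t^p-1\rangle\big)^3.\]
A homomorphism from the $i$th summand to $\Z_4$ is given by its values on $e_i,te_i,\dots,t^{p-1}e_i$, and the only constraint is that these values sum to zero. Define $f'=(f_1,f_2,f_3)$ by letting $f_i$ vanish on the other two summands and take the following values on the $i$th:
\[f_1,\,f_3\colon\ (1,-1,0,\dots,0),\qquad f_2\colon\ (1,0,-1,0,\dots,0).\]

Represent $e_1,e_2,e_3$ by a wedge of three null-homologous circles in $X_{K'}$. After crossing changes of the wedge with itself, we may assume that it is standardly embedded in $S^3$. Its regular neighbourhood $H$ is then the exterior of a trivial 3-component string link in a 3-ball, with the three circles as meridians. Replace $H$ by the exterior $H'$ of the zero-framed Borromean string link. This is infection by a string link~\cite{CFT}, and it produces a new knot $K''\subset S^3$. The surjections $H_1(\partial H)\to H_1(H)$ and $H_1(\partial H)\to H_1(H')$ have the same kernel. The union $H'\cup_\partial-H$ is the zero surgery on the Borromean rings. That is, it is $T^3$, with the three meridians as a basis for $H_1$.

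The handlebody $H$ has $p$ disjoint lifts to $\Sigma_p(K')$, and the meridians of the $j$th lift represent $t^je_1,t^je_2,t^je_3$. Replacing each lift by $H'$ gives $\Sigma_p(K'')$. Since $A$ is abelian, the restriction of $f'$ to the complement of the lifts extends to a map $f''\colon\Sigma_p(K'')\to BA$. The two fundamental classes differ in $H_3(BA;\Z_2)$ by the classes of $p$ copies of $T^3$. The triple cup product on $T^3$ is the determinant, so
\[\omega(\Sigma_p(K''),f'')-\omega(\Sigma_p(K'),f')=\sum_{j=0}^{p-1}f_1(t^je_1)\,f_2(t^je_2)\,f_3(t^je_3)=1\in\Z_2.\]
Hence one of $(K',f')$ and $(K'',f'')$ has the required property.
\end{proof}

The \emph{Gluck twist} is the diffeomorphism $\tau$ of $S^1\times S^2$ that rotates $\{z\}\times S^2$ about the polar axis through the angle $\arg z$. It exchanges the two spin structures on $S^1\times S^2$. A 2-knot exterior also has two spin structures, and they restrict to the two on its boundary.

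\begin{prop}\label{prop:E}
For every odd prime $p$ there is a smooth 2-knot in $S^4$, with exterior $E$, that has the following properties.
\begin{enumerate}
\item The manifold $E\cup_\tau(D^2\times S^2)$ is diffeomorphic to $S^4$.
\item Let $\widetilde E$ be the $p$-fold cyclic cover of $\Int E$. The spin structures on $E$ can be labelled $\mathfrak s_0$ and $\mathfrak s_1$ so that $\theta$ vanishes identically on $W(\widetilde E,\mathfrak s_0)$, and is not a homomorphism on $W(\widetilde E,\mathfrak s_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the $p$-twist spin of the knot $K$ from Lemma~\ref{lem:triple}. The Gluck twist on any twist spun knot gives the standard 4-sphere~\cite{Gor,Pao}, so (1) holds.

Let $\Sigma=\Sigma_p(K)$. By Zeeman's theorem~\cite{Zee}, $E$ fibres over $S^1$ with fibre the punctured manifold $\Sigma^\circ$ and with monodromy the covering transformation, which has order $p$. Hence $\widetilde E=\Int\Sigma^\circ\times S^1$. Every spin structure on this manifold is a product.

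The two spin structures on $E$ differ by the generator of $H^1(E;\Z_2)$. Since $p$ is odd, the pullback of this class is nonzero on the $S^1$ factor. So exactly one of the two induces the bounding spin structure on that factor. Call this one $\mathfrak s_0$ and the other $\mathfrak s_1$.

By the K\"unneth theorem $H^1_c(\widetilde E;A)=H^1(\Sigma;A)$, and $\theta(f)$ is the class of $\Sigma\times S^1\to\Sigma\xrightarrow{f}BA$. For $\mathfrak s_0$ this is the boundary of $\Sigma\times D^2$, so $\theta=0$.

For $\mathfrak s_1$, take $f=(f_1,f_2,f_3)$ with $\omega(\Sigma,f)=1$, and suppose that
\[\theta(f)=\theta(f_1,f_2,0)+\theta(0,0,f_3).\]
Let $Y=\Sigma\sqcup-\Sigma\sqcup-\Sigma$, mapped to $BA$ by $f$, $(f_1,f_2,0)$ and $(0,0,f_3)$. Then $Y\times S^1_{\mathrm{nb}}$ is zero in $\Omega$, while $\omega$ evaluates to $1+0+0$ on $Y$. This contradicts Lemma~\ref{lem:wu}.
\end{proof}

\section{Slice discs with homotopy equivalent exteriors and large distance}\label{section:discs}

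Let $J$, $\Delta$ and $m$ be as in Theorem~\ref{thm:B}. If $m=0$ we can take every $D_{a,q}$ to be $\Delta$, so assume that $m\geq1$. Fix $p$ and $k$ as in Lemma~\ref{lem:prime} and $E$ as in Proposition~\ref{prop:E}, and put
\[T=W(\widetilde E,\mathfrak s_1)\qquad\text{and}\qquad e=|G|/p.\]

\subsection{Construction of the discs}

\begin{cons}\label{cons:discs}
A nonzero colouring of $J$ is nontrivial on the commutator subgroup of $\pi_1(X_J)$, and no group is the union of two proper subgroups. So for each of the finitely many pairs $u,v$ of nonzero elements of $V(J)$, there is a null-homologous loop in $X_J$ on which both $u$ and $v$ are nontrivial. Choose one such loop for each pair, and call the chosen loops $\eta_1,\dots,\eta_l$.

For a colouring $\alpha$ of $J$, or of a surface with boundary $J$, let $s(\alpha)$ be the number of indices $i$ with $\alpha(\eta_i)\neq1$. If $u+v$ is nontrivial on $\eta_i$ then so is $u$ or $v$. By our choice of loops it follows that
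\begin{equation}\label{eqn:s}
s(u)+s(v)-s(u+v)\geq1\qquad\text{for all nonzero }u,v\in V(J).
\end{equation}

Push the $\eta_i$ into the interior of $X_\Delta$, and choose disjoint tubular neighbourhoods $\eta_i\times D^3$. Given $0\leq a\leq q$, choose $q$ disjoint balls $B_1,\dots,B_q\subset\Int D^3$. Let $Y$ be the result of deleting the interiors of all the tubes $\eta_i\times B_j$ from $X_\Delta$.

Now replace each tube $\eta_i\times B_j\subset D^4$ by a copy of $E$, respecting orientations and identifying the meridian of the 2-knot with a parallel of $\eta_i$. We may use either the product identification $\partial E=S^1\times S^2\cong\eta_i\times\partial B_j$ or its composition with $\tau$. These two choices match the spin structure on the complement of the tubes with different spin structures on $E$. Make the choice that gives $\mathfrak s_1$ if $j\leq a$, and $\mathfrak s_0$ if $j>a$.

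Circles in $D^4$ are unknotted and unlinked, so each replacement changes the ambient manifold by a connected sum with $E\cup(D^2\times S^2)$, glued by the identity or by $\tau$. In both cases the summand is $S^4$, by Proposition~\ref{prop:E}(1). The new ambient manifold is therefore diffeomorphic to $D^4$ rel.\ boundary. We define $D_{a,q}$ to be the image of $\Delta$ under such a diffeomorphism. It is a smooth slice disc for $J$, and its exterior is the union of $Y$ and $lq$ copies of $E$. Since $D^4$ has only one spin structure, the spin structures that it induces on these copies of $E$ are the ones chosen above.
\end{cons}

\begin{prop}\label{prop:homotopy}
The discs $D_{a,q}$ satisfy conditions $(1)$ and $(2)$ of Theorem~\ref{thm:B}.
\end{prop}

\begin{proof}
By general position $\pi_1(Y)=\pi_1(X_\Delta)$. Abelianizing each copy of $\pi_1(E)$ defines a left inverse to $\pi_1(Y)\to\pi_1(X_{D_{a,q}})$. So this map is injective, and since $X_J\subset Y$ we obtain~(1).

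For (2), note that $\tau$ fixes pointwise the wedge
\[S^1\vee S^2=(S^1\times\{\text{north pole}\})\cup(\{1\}\times S^2).\]
In each of the $lq$ new boundary components of $Y$ choose a 3-ball that misses this wedge. Let $P$ be the union of these boundary components with the interiors of the balls removed. Then $P$ deformation retracts to the union of the wedges.

Join the balls to the part $\Delta\times S^1$ of $\partial X_\Delta$ by disjoint tubes $D^3\times I$ in $Y$ that miss $X_J$, and let $Y'$ be the closure of the complement of these tubes in $Y$. Collapsing each tube from its free end in $\Delta\times S^1$, we deformation retract $X_{D_{a,q}}$ to the adjunction space
\[Y'\cup_{\phi_a}\bigsqcup E,\qquad\text{where }\phi_a\colon P\to\bigsqcup E\]
is the restriction of the gluing map.

For fixed $q$, the maps $\phi_a$ agree on the wedges, so they are homotopic. Homotopic attaching maps give homotopy equivalent adjunction spaces, and the equivalence can be taken to be the identity outside a neighbourhood of $P$ in $Y'$. All the maps that we have used are the identity on $X_J$, which proves~(2).
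\end{proof}

The free ends of the tubes in this proof can all be placed in one 3-ball in $\Delta\times S^1$. The homotopy equivalences are then the identity on the rest of the boundary, as stated in the introduction.

\begin{prop}\label{prop:compute}
There is an isomorphism $V(D_{a,q})\cong V(\Delta)$ that commutes with restriction to $V(J)$. There is a constant $C_0$, independent of $a$, $q$ and $\alpha$, such that
\[W(D_{a,q},\alpha)\sim_{C_0}\big(ae\,s(\alpha)\big)T\qquad\text{for all }\alpha\in V(D_{a,q}).\]
\end{prop}

\begin{proof}
Consider a copy of $E$ attached along a parallel of $\eta_i$. Its fundamental group is normally generated by $\eta_i$, which every colouring sends to the abelian normal subgroup $R\subset G$. So a colouring restricted to $\pi_1(E)$ factors through $H_1(E)=\Z$ and is determined by $\alpha(\eta_i)$. Conversely, every colouring of $\Delta$ extends over the copies of $E$ in this way. This proves the first statement.

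Let $Z$ be the preimage, in the cover of $\Int D^4\ssm D_{a,q}$ determined by $\alpha$, of the compact set
\[\bigcup_{i=1}^l\ \eta_i\times\Big(D^3\ssm\bigcup_{j=1}^q\Int B_j\Big).\]
Then $Z$ has at most $l|G|$ components, each with fundamental group $\Z$. So $|H^1_c(Z;A)|\leq2^{6l|G|}$, whatever the value of $q$. The complement of $Z$ is the disjoint union of a cover of
\[O=\Int D^4\ssm\Big(\Delta\cup\bigcup_{i=1}^l\eta_i\times D^3\Big)\]
and covers of the $lq$ copies of $\Int E$.

The manifold $O$ does not depend on $a$ or $q$, and $V(\Delta)$ is finite. So the group $H^1_c(-;A)$ of the cover of $O$ has order at most $2^{C_1}$, for some constant $C_1$ independent of $a$, $q$ and $\alpha$.

If $\alpha(\eta_i)=1$, then the copies of $E$ along $\eta_i$ are covered trivially. They contribute nothing, since $H^1_c(\Int E;A)\cong H_3(E;A)=0$. If $\alpha(\eta_i)\neq1$, then $\alpha(\eta_i)$ has order $p$, and each copy of $\Int E$ along $\eta_i$ is covered by $e$ copies of $\widetilde E$. These contribute $ae$ copies of $T$ and $(q-a)e$ copies of $W(\widetilde E,\mathfrak s_0)$. The function $\theta$ vanishes on the latter. Lemmas~\ref{lem:basic} and~\ref{lem:cut} now give the result, with $C_0=6l|G|+C_1$.
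\end{proof}

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:homotopy} it remains to prove (3). Proposition~\ref{prop:E} allows us to apply Lemma~\ref{lem:cancel} to $T$; let $\gamma>0$ be the resulting constant. Put
\[C=2C_0+12m|G|,\]
and let $N$ be an integer greater than $4C/\gamma$.

Let $a>a'$, and suppose that $\dtop(D_{a,q},D_{a',q'})=n<m$. We must show that $a-a'<N$. The two discs have topologically isotopic $n$-stabilizations. Using Lemma~\ref{lem:isotopy}, we identify the modules of colourings of these two surfaces with a single module $V$, and we identify their weighted groups.

Apply Proposition~\ref{prop:stab} to each stabilization. We obtain $\rho$, $M$ and $L$ for $D_{a,q}$, and $\rho'$, $M'$ and $L'$ for $D_{a',q'}$. The number $s(\alpha)$ depends only on the restriction of $\alpha$ to $V(J)$, so $s(\rho(\alpha))=s(\alpha)=s(\rho'(\alpha))$. Propositions~\ref{prop:stab}(3) and~\ref{prop:compute} therefore give
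\begin{equation}\label{eqn:main}
\big(ae\,s(\alpha)\big)T\oplus L(\alpha)\ \sim_C\ \big(a'e\,s(\alpha)\big)T\oplus L'(\alpha)\qquad\text{for all }\alpha\in V.
\end{equation}

Some $u\in M$ has nonzero restriction to $V(J)$. For otherwise the map $V(D_{a,q})\to V(J)$ would factor through $V(D_{a,q})/\rho(M)$, and its image would be generated by $n<m$ elements. By Proposition~\ref{prop:compute} this is also the image of $V(\Delta)$, so we would contradict Lemma~\ref{lem:prime}. In the same way, some $v\in M'$ has nonzero restriction to $V(J)$.

By Proposition~\ref{prop:stab}(2) we have
\[L(u)=L(0),\qquad L(u+v)=L(v),\qquad L'(v)=L'(0),\qquad L'(u+v)=L'(u).\]
We write out \eqref{eqn:main} for $\alpha=u$ and $\alpha=v$, and then with the two sides exchanged for $\alpha=0$ and $\alpha=u+v$:
\begin{align*}
\big(ae\,s(u)\big)T\oplus L(0)\ &\sim_C\ \big(a'e\,s(u)\big)T\oplus L'(u),\\
\big(ae\,s(v)\big)T\oplus L(v)\ &\sim_C\ \big(a'e\,s(v)\big)T\oplus L'(0),\\
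L'(0)\ &\sim_C\ L(0),\\
\big(a'e\,s(u+v)\big)T\oplus L'(u)\ &\sim_C\ \big(ae\,s(u+v)\big)T\oplus L(v).
\end{align*}
Each of $L(0)$, $L(v)$, $L'(0)$ and $L'(u)$ occurs once on the left and once on the right. Let $Q$ be their sum. Adding the four relations gives
\[j_1T\oplus Q\ \sim_{4C}\ j_2T\oplus Q,\]
where by \eqref{eqn:s}
\[j_1-j_2=e(a-a')\big(s(u)+s(v)-s(u+v)\big)\geq a-a'.\]
Now apply Lemma~\ref{lem:cancel}, with $j=j_1-j_2$ and with $j_2T\oplus Q$ in place of $Q$. We obtain $(a-a')\gamma\leq4C$, and so $a-a'<N$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The knot $6_1$ has a ribbon disc whose rational Alexander module is $\Q[t^{\pm1}]/\langle2t-1\rangle$~\cite[Example~7.3]{MP}. Let $\Delta$ be the boundary connected sum of $m$ copies of this disc. Since $\Delta$ is ribbon, the map
\[H_1(X_J;\Q[t^{\pm1}])\to H_1(X_\Delta;\Q[t^{\pm1}])\cong\big(\Q[t^{\pm1}]/\langle2t-1\rangle\big)^m\]
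is onto, so its image needs exactly $m$ generators.

Apply Theorem~\ref{thm:B}, and put $D_i=D_{iN,rN}$ for $i=1,\dots,r$. These discs satisfy (1), and $\dtop(D_i,D_j)\geq m$ for $i\neq j$. Since $6_1$ is a 2-bridge knot, $J$ has bridge number at most $m+1$. Theorem~\ref{thm:C} now gives
\[m\leq\dtop(D_i,D_j)\leq d_2(D_i,D_j)\leq m.\qedhere\]
\end{proof}

\end{document}
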